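\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tm}{\Theta_{\rm m}}
\newcommand{\Te}{\Theta_{\rm e}}

\begin{document}

\title{Polynomial-Time Convergence of Population and Single-Chain Adaptive Metropolis Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the adaptive Metropolis algorithm with no regularization, truncation or fixed proposal component, run with one chain or with a population. For smooth targets satisfying a Poincar\'e inequality, and a small enough initial gain, it learns the target covariance in a number of steps that is polynomial in the dimension and in the \emph{logarithm} of the condition number. With any initial gain, it converges almost surely for every log-concave target, and for every target with a Poincar\'e inequality and a polynomially growing score. For these targets this answers, in all dimensions, Vihola's question of whether the proposal covariance can collapse. The proofs rest on a concentration inequality for stochastic approximation MCMC that requires no uniform ergodicity.
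\end{abstract}

\section{Introduction}

Many statistical computations come down to finding a root of
\[
h(\theta)=\int H(\theta,x)f_\theta(x)\,dx,
\]
where the density $f_\theta$ is accessible only through a Markov kernel $P_\theta$ that leaves it invariant. The stochastic approximation MCMC (SAMCMC) algorithm, a descendant of the method of Robbins and Monro (1951), alternates two steps:
\begin{itemize}
\item[(a)] Move the chain: $x_{t+1}\sim P_{\theta_t}(x_t,\cdot)$.
\item[(b)] Correct the parameter: $\theta_{t+1}=\theta_t+\gamma_{t+1}H(\theta_t,x_{t+1})$.
\end{itemize}
Song, Wu and Liang (2013) proved asymptotic normality for this algorithm and for its population version, given a compact parameter set and a Doeblin condition that is uniform in $\theta$. Weaker conditions and finite-time bounds are now available (Fort, 2015; Karimi {\it et al.}, 2019; Borkar {\it et al.}, 2025). These analyses control the noise through the Poisson equation of $P_\theta$, so their constants reflect the slowest kernel in use. This is a serious drawback in adaptive MCMC, where the recursion is run precisely because the initial kernel is very slow.

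The leading example is the adaptive Metropolis (AM) algorithm of Haario {\it et al.}\ (2001), whose random walk proposal has covariance proportional to the empirical covariance $S_t$ of the past. Two basic questions about it have, to our knowledge, remained open.

The first is whether adaptation provably saves time. A fixed isotropic proposal needs a number of steps polynomial in the condition number of the target. Logarithmic dependence can be achieved by purpose-built multistage rounding (Lov\'asz and Vempala, 2006); see also Hofgard and Lindsey (2026) for preconditioning along a cooling schedule. We know of no such bound for AM, which has to learn $S_t$ from a chain that has not yet mixed.

The second is whether AM converges without a safeguard against the degeneration of $S_t$. Haario {\it et al.}\ (2001) and Saksman and Vihola (2010) add a multiple of the identity to $S_t$. Roberts and Rosenthal (2009) and Bai {\it et al.}\ (2011) mix in a fixed proposal. Both devices destroy affine invariance. Vihola (2011) asked whether $S_t$ can collapse without a lower bound. He ruled this out in dimension one for uniformly continuous log-densities, and in higher dimensions when a fixed proposal is mixed in.

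We make three contributions. Theorem \ref{thm:transfer} is a concentration inequality for general SAMCMC algorithms, in which the whole effect of adaptation is measured by a ratio of volumes in parameter space. Theorem \ref{thm:poly} is a polynomial-time guarantee for unmodified AM, with polylogarithmic dependence on the condition number. Theorems \ref{thm:as} and \ref{thm:clt} give almost sure convergence and a central limit theorem for unmodified AM in every dimension. All results hold for any population size.

Section 2 presents the general inequality and Section 3 the results on AM. Section 4 works out an example, and Section 5 discusses what is left open. The proofs are in the Appendix.

\section{Concentration for Population SAMCMC Algorithms}

\subsection{Population SAMCMC Algorithm}

Let $\bx_t=(x_t^{(1)},\dots,x_t^{(\kappa)})$ be a population of $\kappa\ge1$ chains, and let $\theta_t\in\R^D$. For a function $\phi$ of one chain, write $\bar\phi(\bx)=\kappa^{-1}\sum_i\phi(x^{(i)})$. An iteration is as follows.
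\begin{itemize}
\item[(a)] Independently for each $i$, draw $x^{(i)}_{t+1}\sim P_{\theta_t}(x_t^{(i)},\cdot)$.
\item[(b)] Put $\theta_{t+1}=\Phi_t(\theta_t,\bx_{t+1})$, where $\Phi_t(\theta,\bx)=\theta+\gamma_{t+1}\bar H(\theta,\bx)$.
\end{itemize}
We write $f_\theta(\bx)=\prod_if_\theta(x^{(i)})$ and
\[
\cD_\theta(g)=\|g\|^2_{L^2(f_\theta)}-\|P_\theta g\|^2_{L^2(f_\theta)}\ \ge0 .
\]

\subsection{Main Theoretical Result}

Fix a horizon $N$, a bounded open set $\Theta\subset\R^D$, and a measurable set $\Omega$ of single-chain states with $f_\theta(\Omega)>0$ for $\theta\in\Theta$. Let $\cA_t$ be the event that $\theta_0,\dots,\theta_t\in\Theta$ and $\bx_1,\dots,\bx_t\in\Omega^\kappa$.

\paragraph{Volume condition on the update.}
\begin{itemize}
\item[$(A_1)$] For $t<N$ and $\bx\in\Omega^\kappa$, the map $\Phi_t(\cdot,\bx)$ is injective and $C^1$ on $\Theta$. There are constants $J_t\ge1$ such that, whenever $\theta$ and $\theta'=\Phi_t(\theta,\bx)$ lie in $\Theta$,
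\[
f_\theta(\bx)\le J_t\,f_{\theta'}(\bx)\,|\det\partial_\theta\Phi_t(\theta,\bx)|.
\]
\end{itemize}

\paragraph{Condition on the starting point.}
\begin{itemize}
\item[$(A_2)$] We have $\theta_0\in\Theta$, and $(\bx_0,\theta_0)$ has a density bounded by $A$ with respect to $\nu(d\bx,d\theta)=f_\theta(\bx)\,d\bx\,d\theta$.
\end{itemize}

\begin{theorem}\label{thm:transfer}
Assume $(A_1)$ and $(A_2)$, and let $\Delta>0$ satisfy $e^\Delta\ge A\vol(\Theta)\prod_{t<N}J_t$.
\begin{itemize}
\item[(i)] For $1\le t\le N$, we have
$P(\cA_{t-1},\ \bx_t\notin\Omega^\kappa)\le\{\kappa e^\Delta\sup_{\theta\in\Theta}f_\theta(\Omega^c)\}^{1/2}$.
\item[(ii)] Let $V(\theta,x)$ be bounded and measurable. Suppose that
\begin{equation}\label{eq:V}
2\int V(\theta,x)g(x)^2f_\theta(x)\,dx\le\cD_\theta(g)
\end{equation}
for all $\theta\in\Theta$ and all $g\in L^2(f_\theta)$ vanishing off $\Omega$. Then
\[
P\Big(\cA_N,\ \sum_{t<N}\sum_{i}V(\theta_t,x^{(i)}_{t+1})\ge\Delta\Big)\le e^{-\Delta/2}.
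\]
\item[(iii)] Let $\Tm\subset\Theta$ be a Borel set on which
$\inf_a\int_\Omega(g-a)^2f_\theta\le\tau\cD_\theta(g)$ for all such $g$. Let $|\phi(\theta,x)|\le1$ on $\Theta\times\Omega$, and let $\phi^\circ$ be $\phi$ minus its mean under $f_\theta$ conditioned on $\Omega$. Then
\[
P\Big(\cA_N,\ \Big|\sum_{t<N}1_{\Tm}(\theta_t)\,\overline{\phi^\circ}(\theta_t,\bx_{t+1})\Big|>6\sqrt{\tau\Delta N/\kappa}\Big)\le2e^{-\Delta/2}.
\]
\end{itemize}
\end{theorem}

\noindent{\bf Remarks}
\begin{itemize}
\item[1.] No continuity of $\theta\mapsto P_\theta$ is assumed. Part (ii) assumes no mixing either, so it carries information about periods in which the kernel is arbitrarily slow.
\item[2.] Bounding exponential moments by an $L^2$ operator norm is classical for a fixed chain (Gillman, 1998; Lezaud, 1998). Here the bound is applied on the joint space of chain and parameter, where the update nearly preserves $\nu$. Related ideas are the entropy method for particle systems (Kipnis and Landim, 1999), local stationarity (Liu {\it et al.}, 2024), and description-length bounds in adaptive data analysis (Dwork {\it et al.}, 2015).
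\end{itemize}

\section{Population Adaptive Metropolis Algorithm}

\subsection{The Algorithm}

Let $\pi=e^{-U}$ be a probability density on $\R^d$ with mean $\mu$ and covariance $\Sigma$. For $\sigma>0$ and $S\succ0$, let $P_S$ be the Metropolis kernel for $\pi$ with proposal $N(x,\sigma^2S)$. The parameter $\theta=(M,Q)$ consists of a vector and a symmetric matrix. We identify it with a point of $\R^D$, $D=d(d+3)/2$, using the Euclidean and Frobenius norms. Put
\[
S(\theta)=Q-MM^\top,\qquad T(x)=(x,xx^\top).
\]
The user chooses the starting points $\bx_0$, a vector $M_0$, a matrix $S_0\succ0$ and a weight $t_0\ge1$. Then $Q_0=S_0+M_0M_0^\top$, $n_t=t+t_0$ and $S_t=S(\theta_t)$.

\medskip\noindent{\it The AM algorithm}
\begin{itemize}
\item[1.] (Sampling) Advance each chain independently by one step of $P_{S_t}$.
\item[2.] (Moment updating) Put $\theta_{t+1}=\theta_t+\{\bar T(\bx_{t+1})-\theta_t\}/n_{t+1}$.
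\end{itemize}
Thus
\begin{equation}\label{eq:closed}
n_t\theta_t=t_0\theta_0+\sum_{s=1}^t\bar T(\bx_s),
\end{equation}
and $S_t$ is the empirical covariance of the pooled past, in which the initial guess counts as $t_0$ iterations. The case $\kappa=1$ is single-chain AM. Pooling across chains follows Craiu {\it et al.}\ (2009). The estimate of $\pi(\phi)$ is $\hat\phi_t=t^{-1}\sum_{s=1}^t\bar\phi(\bx_s)$.

The algorithm is affine equivariant. We may therefore analyze it in \emph{standardized coordinates}, in which $\mu=0$ and $\Sigma=I$. The algorithm does not know these coordinates.

\subsection{Theoretical Results}

We say that $\pi$ has Poincar\'e constant $C_P$ if $\Var_\pi g\le C_P\int|\nabla g|^2\pi$ for all smooth $g$. We consider three classes of targets.
\begin{itemize}
\item[$(B_1)$] In standardized coordinates, $\pi$ has Poincar\'e constant $C_P$ and $\nabla U$ is $L$-Lipschitz on $\R^d$, with $L,C_P\ge1$.
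\item[$(B_2)$] $\pi$ has a finite Poincar\'e constant, $U\in C^1(\R^d)$, and $|\nabla U|$ is bounded by a polynomial.
\item[$(B_3)$] $\pi$ is log-concave, and $M_0$ and the starting points are interior to its support.
\end{itemize}
The first two classes need no convexity. The third needs no smoothness, and includes the uniform distribution on any convex body.

\begin{theorem}\label{thm:poly}
There is an absolute constant $C$ with the following property. Assume $(B_1)$ and $S_0\preceq\Sigma$. In standardized coordinates, put
\[
\Lambda=\max\big\{2,\ d,\ \kappa,\ L,\ C_P,\ \sigma^{-1},\ e^{Ld\sigma^2},\ |M_0|,\ \max_i|x_0^{(i)}|,\ \log\|S_0^{-1}\|\big\}.
\]
Let $\delta\in(0,1)$, let $|\phi|\le1$ be measurable, and suppose that $t_0\ge\{\Lambda\log(e/\delta)\}^C$. Then, with probability at least $1-\delta$,
\begin{equation}\label{eq:goal}
(1-\varepsilon)\Sigma\preceq S_t\preceq(1+\varepsilon)\Sigma
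\quad\text{and}\quad|\hat\phi_t-\pi(\phi)|\le\varepsilon
\end{equation}
for all $\varepsilon\in(0,1)$ and all $t\ge t_0(\Lambda/\varepsilon)^C$.

For an arbitrary $t_0\ge1$, the same conclusion holds for $t\ge t_0\{\Lambda\log(e/\delta)/\varepsilon\}^{Cd}$.
\end{theorem}

\noindent{\bf Remarks}
\begin{itemize}
\item[1.] The conditioning of $\Sigma$ enters only through $\log\|S_0^{-1}\|$. If the user takes $S_0=sI$ in the original coordinates, with $s\le\lambda_{\min}(\Sigma)$, this quantity is $\log\{\lambda_{\max}(\Sigma)/s\}$. A gross underestimate is therefore cheap.
\item[2.] The term $e^{Ld\sigma^2}$ is bounded under the usual scaling $\sigma^2\asymp1/(Ld)$.
\item[3.] Suppose that in \emph{some} affine coordinates $\nabla U$ is $L'$-Lipschitz and $\pi$ has Poincar\'e constant $C'$. The Cram\'er--Rao inequality and linear test functions give $I/L'\preceq\Sigma\preceq C'I$ there. Hence $(B_1)$ holds with $L=C_P=L'C'$. The bound thus depends on the target through its condition number after the best linear preconditioning.
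\item[4.] The starting point need not be drawn from $\pi$, but its standardized distance enters polynomially. This reflects the equal weighting in \eqref{eq:closed}, which forgets $M_0$ only at rate $t_0/n_t$.
\end{itemize}

The next two theorems place no restriction on $\sigma$, $S_0$ or $t_0$.

\begin{theorem}\label{thm:as}
Assume $(B_2)$ or $(B_3)$. Then $M_t\to\mu$ and $S_t\to\Sigma$ almost surely. For every measurable $\phi$ of polynomial growth there is a constant $C$ such that, almost surely,
\[
|M_t-\mu|+\|S_t-\Sigma\|+|\hat\phi_t-\pi(\phi)|=O\big(t^{-1/2}(\log t)^C\big).
\]
In particular, $\inf_t\lambda_{\min}(S_t)>0$ almost surely.
\end{theorem}

\begin{theorem}\label{thm:clt}
Assume $(B_2)$ or $(B_3)$, and suppose that the kernel $P_\Sigma$ has a spectral gap in $L^2(\pi)$. For bounded measurable $\phi$,
\[
\sqrt{\kappa t}\,\{\hat\phi_t-\pi(\phi)\}\Longrightarrow N(0,v_\phi),
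\]
where $v_\phi$ is the asymptotic variance of $\phi$ for the stationary chain with kernel $P_\Sigma$.
\end{theorem}

\noindent{\bf Remark} Per evaluation of $\pi$, AM is therefore asymptotically as efficient as a chain that is given $\Sigma$, whatever the population size. This agrees with the comparison of Song {\it et al.}\ (2013) for gains of order $1/t$. It is obtained here without compactness or a Doeblin condition.

\subsection{Outline of the Argument}

Each parameter value falls under one of two cases. If $S$ is not too thin, then $P_S$ mixes, and Theorem \ref{thm:transfer}(iii) shows that the samples are representative of $\pi$. If $S$ is very thin in some direction, then $P_S$ may be arbitrarily slow, but it readily leaves the ellipsoid described by $(M,S)$. By Theorem \ref{thm:transfer}(ii), the adaptive chain then spends a fixed fraction of its time far outside that ellipsoid. Each such visit increases $\log\det(n_tS_t)$, and the total possible increase is only logarithmic in the initial mismatch. So the second case is rare.

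\section{An Illustrative Example}

Let $\pi=N(\mu,\Sigma)$ in dimension $d\ge2$, where $\Sigma$ has largest eigenvalue $1$ and smallest eigenvalue $\epsilon^2$. Consider first the non-adaptive chain with increments $z\sim N(0,s^2I)$. Let $x_1$ and $x_2$ be the coordinates along the corresponding eigenvectors. In equilibrium, an increment $z$ is accepted with probability at most $\exp(-z^\top\Sigma^{-1}z/8)$. The Dirichlet form of the function $x_1$ is therefore at most
\[
\tfrac12E\big[z_1^2e^{-z_1^2/8}\big]\,E\big[e^{-z_2^2/(8\epsilon^2)}\big]
\le\frac{s^2}{2(1+s^2/4)^{3/2}}\cdot\frac{2\epsilon}{s}\le\epsilon .
\]
Since $\Var_\pi x_1=1$, the relaxation time is at least $1/\epsilon$ for every step size $s$.

Now run single-chain AM with the customary scale $\sigma=2.38/\sqrt d$. Start from $x_0=M_0$ at standardized distance $O(\sqrt d)$ from $\mu$, with $S_0=\epsilon^2I$. Here $L=C_P=1$, so $\Lambda=O(d+\log(1/\epsilon))$. By Theorem \ref{thm:poly}, with a suitable $t_0$, AM learns $\Sigma$ within a factor of two after $\{d+\log(1/\epsilon)\}^{O(1)}$ steps, with probability $0.99$. The dependence on the conditioning improves exponentially.

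\section{Conclusion}

The unmodified AM algorithm converges for broad classes of targets in all dimensions. For smooth targets it finds the right covariance in polynomial time, even when its initial kernel is exponentially slow.

Several questions remain. The exponent in Theorem \ref{thm:poly} is large, and we have not tried to optimize it. A bound polynomial in $d$ is proved only for large $t_0$ and smooth targets, and we do not show that a population shortens the learning period. Heavy-tailed targets and gains that decay more slowly than $1/t$ are not covered by our results on AM.

\appendix
\section*{Appendix}

\section{Proof of Theorem \ref{thm:transfer}}

Let $V$ satisfy \eqref{eq:V}. For $g\in L^2(f_\theta)$ put $g_1=1_\Omega e^{V(\theta,\cdot)}g$. Then
\[
\|P_\theta g_1\|^2\le\int(1-2V)g_1^2f_\theta\le\int e^{-2V}g_1^2f_\theta\le\|g\|^2 .
\]
So $g\mapsto P_\theta(1_\Omega e^Vg)$ is a contraction, and so is its $\kappa$-th tensor power $\mathcal B_\theta$. For $\psi(\bx,\theta)\ge0$ vanishing when $\theta\notin\Theta$, define
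\[
(\cK_t\psi)(\bx,\theta)=1_\Theta(\theta)\,\mathcal B_\theta\big[\psi(\cdot,\Phi_t(\theta,\cdot))\big](\bx).
\]
We use the contraction property for fixed $\theta$. Then we use $(A_1)$ and the substitution $\theta'=\Phi_t(\theta,\by)$ for fixed $\by$. This gives
\[
\|\cK_t\psi\|^2_{L^2(\nu)}\le\int_{\Omega^\kappa}\int_\Theta\psi(\by,\Phi_t(\theta,\by))^2f_\theta(\by)\,d\theta\,d\by\le J_t\|\psi\|^2_{L^2(\nu)} .
\]
By the Markov property, the Cauchy--Schwarz inequality and $(A_2)$,
\begin{align}
E\Big[1_{\cA_t}\,e^{\sum_{s<t}\sum_iV(\theta_s,x^{(i)}_{s+1})}\psi(\bx_t,\theta_t)\Big]
&=E\big[(\cK_0\cdots\cK_{t-1}\psi)(\bx_0,\theta_0)\big]\nonumber\\
&\le\Big(A\prod_{s<t}J_s\Big)^{1/2}\|\psi\|_{L^2(\nu)} .\label{eq:FK}
\end{align}

(i) Apply \eqref{eq:FK} at time $t-1$ with $V=0$. Take for $\psi$ the probability of a step to the complement of $\Omega^\kappa$, multiplied by $1_\Theta$. By invariance, $\int\psi^2d\nu\le\int\psi\,d\nu\le\kappa\vol(\Theta)\sup_\theta f_\theta(\Omega^c)$.

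(ii) With $t=N$ and $\psi=1_\Theta$, the right side of \eqref{eq:FK} is at most $e^{\Delta/2}$. Markov's inequality gives the claim.

(iii) Let $\theta\in\Tm$, let $g$ vanish off $\Omega$, and let $a$ be its conditional mean on $\Omega$. Since $\phi^\circ$ has mean zero on $\Omega$ and is bounded by $2$ there,
\[
\Big|\int\phi^\circ g^2f_\theta\Big|=\Big|\int_\Omega\phi^\circ(g-a)(g+a)f_\theta\Big|\le4\sqrt{\tau\cD_\theta(g)}\,\|g\| .
\]
Hence $V=1_{\Tm}1_\Omega(\pm\lambda\phi^\circ-8\lambda^2\tau)$ satisfies \eqref{eq:V} for every $\lambda>0$. Apply (ii) with both signs and $\lambda^2=\Delta/(8\tau\kappa N)$. \qed

\section{Lemmas on the AM Algorithm}

From now on we use standardized coordinates, so the limit of $\theta_t$ should be $\theta_*=(0,I)$. Write $|z|_S^2=z^\top S^{-1}z$ and $u_\theta(x)=|x-M|_S^2$. Let $q_S(x,y)$ be the proposal density and $a_S(x)$ the acceptance probability. Norms of functions are in $L^2(\pi)$ unless indicated. Define
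\[
\Psi(x)=\int\{g(x)-g(y)\}^2q_S(x,y)\min\{\pi(x),\pi(y)\}\,dy,\qquad
\cE_S(g)=\tfrac12\int\Psi(x)\,dx .
\]
Then $\cE_S(g)=\langle g,(I-P_S)g\rangle$. The kernels $q_S(x,y)$ and $\min\{\pi(x),\pi(y)\}$ are positive semidefinite, and so is their product. Thus $P_S$ is a positive operator (Baxendale, 2005), and $\cD_\theta\ge\cE_{S(\theta)}$.

\subsection{Reduction to Two Inequalities}

Fix $N\ge1$ and $\delta\in(0,1)$. Let $b\ge1$ be such that:
\begin{itemize}
\item $\sigma\ge e^{-b}$ and $S_0\succeq e^{-b}I$;
\item on the ball of radius $e^{-b}$ about each starting point, $|U|\le b$ and $U$ is $e^b$-Lipschitz.
\end{itemize}
Let $R\ge2$ satisfy $|\theta_0|\le R^2$ and $|x_0^{(i)}|\le R-1$. For large absolute constants $C_0$ and $C_1$, chosen in this order, put
\[
\ell=b+\log(2d\kappa RN/\delta),\qquad\eta=e^{-C_0\ell},\qquad\Delta=C_1(d^2+\kappa d)\ell .
\]
Let $\Theta=\{\theta:|\theta|<4R^2,\ S(\theta)\succ0\}$. Let $\Omega\subset B(0,R)$ be a Borel set that contains the starting points and satisfies
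\begin{equation}\label{eq:Omega}
\pi(\Omega^c)\le e^{-3\Delta}.
\end{equation}
Write $\pi_\Omega$ for $\pi$ conditioned on $\Omega$.

Condition $(A_2)$ requires a diffuse start. We therefore introduce the \emph{smoothed run} $(\tilde\bx_t,\tilde\theta_t)$. It is the AM algorithm started from independent uniform points in the balls of radius $\eta$ about $x_0^{(1)},\dots,x_0^{(\kappa)}$ and $\theta_0$.

Given $\tau\ge1$ and $K\in[1,n_N]$, let $\Tm$ and $\Te$ be Borel subsets of $\Theta$ such that, for all $g\in L^2(\pi)$ vanishing off $\Omega$,
\begin{align}
\inf_a\int_\Omega(g-a)^2\pi&\le\tau\cE_S(g)&&\text{if }\theta\in\Tm,\label{eq:mix}\\
\|g\|^2&\le\tau\cE_S(g)+8\int_{u_\theta>K}g^2\pi&&\text{if }\theta\in\Te.\label{eq:esc}
\end{align}
The subscripts stand for mixing and escape.

\begin{lemma}\label{lem:red}
Consider at most $D+1$ measurable functions $\phi$, each bounded by $1$ on $\Omega$. The original and smoothed runs can be coupled so that, with probability at least $1-3\delta$, the following hold with an absolute constant $C$.
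\begin{itemize}
\item[(i)] Both runs lie in $\Omega^\kappa$ at times $1,\dots,N$. For $t\le N$ we have $\tilde\theta_t\in\Theta$ and $S_t/2\preceq\tilde S_t\preceq2S_t$.
\item[(ii)] With $N_0=\#\{t<N:\tilde\theta_t\notin\Tm\}$, each $\phi$ satisfies
\[
N|\hat\phi_N-\pi_\Omega(\phi)|\le C\big(\sqrt{\tau\Delta N}+N_0\big).
\]
\item[(iii)] $\#\{t<N:\tilde\theta_t\in\Te\}\le C(\tau\Delta+n_Nd\ell/K)$.
\end{itemize}
\end{lemma}

\begin{proof}
We apply Theorem \ref{thm:transfer} to the smoothed run, with $f_\theta=\pi$. Condition $(A_1)$ holds with $J_t=(n_{t+1}/n_t)^D$, so $\prod_{t<N}J_t\le(N+1)^D$. A ball of radius $\eta$ in $\R^d$ has volume at least $(\eta/\sqrt d)^d$. Hence
\[
A\vol(\Theta)\prod_{t<N}J_t\le\{e^b(\sqrt d/\eta)^d\}^\kappa\,\{4R^2(N+1)/\eta\}^D\le e^\Delta .
\]
By \eqref{eq:closed}, $\tilde\theta_t$ stays in $\Theta$ as long as the chains stay in $\Omega$. By Theorem \ref{thm:transfer}(i) and \eqref{eq:Omega}, they leave $\Omega$ by time $N$ with probability at most $N\sqrt\kappa e^{-\Delta}\le\delta$.

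(i) For each chain, couple the two proposals maximally and use a common uniform variable to accept or reject. Say that the runs \emph{agree} at time $t$ if, for each $i$, either $x_t^{(i)}=\tilde x_t^{(i)}$ or both are still at their starting points.

Suppose the runs agree up to time $t\le N$ and the smoothed run has not left $\Omega$. Then \eqref{eq:closed} gives $|\theta_t-\tilde\theta_t|\le CR\eta$, so $\|S_t-\tilde S_t\|_F\le CR^3\eta$. Also $S_t\succeq(t_0/n_t)S_0\succeq e^{-b}I/(N+1)$. For large $C_0$ these bounds give $S_t/2\preceq\tilde S_t\preceq2S_t$.

By Pinsker's inequality, the next proposals for a given chain differ with probability at most
\[
C\{R^3\eta Ne^b+\sigma^{-1}\eta(Ne^b)^{1/2}\}.
\]
Equal proposals lead to different decisions with probability at most $e^b\eta$. For large $C_0$ the sum of these two bounds is at most $\delta/(\kappa N)$. A union bound shows that, except on an event of probability $2\delta$, the runs agree up to time $N$ and (i) holds.

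(ii) Let $F$ be the union of the balls of radius $\eta$ about the starting points. Then $\pi_\Omega(F)\le2\kappa e^b(2\eta)^d\le1/N$. Apply Theorem \ref{thm:transfer}(iii) to each $\phi$ and to $1_F$. The times with $\tilde\theta_t\notin\Tm$ contribute at most $2N_0$ to each sum. This proves (ii) for the smoothed run. It also shows that
\[
\sum_{t=1}^N\overline{1_F}(\tilde\bx_t)\le C(\sqrt{\tau\Delta N}+N_0).
\]
When the runs agree, $x_t^{(i)}\ne\tilde x_t^{(i)}$ implies $\tilde x_t^{(i)}\in F$. So (ii) holds for the original run.

(iii) By \eqref{eq:esc}, the function $V=1_{\Te}(\theta)\{1-8\cdot1(u_\theta(x)>K)\}/(2\tau)$ satisfies \eqref{eq:V}. Let $p_t$ be the fraction of chains with $u_{\tilde\theta_t}(\tilde x^{(i)}_{t+1})>K$. Theorem \ref{thm:transfer}(ii) gives, outside an event of probability $e^{-\Delta/2}$,
\[
\#\{t<N:\tilde\theta_t\in\Te\}\le2\tau\Delta+8\sum_{t<N}p_t .
\]
We bound the last sum by a determinant argument familiar from regression (Lai and Wei, 1982). Computing second moments about $\tilde M_t$ gives
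\[
n_{t+1}\tilde S_{t+1}\succeq n_t\Big\{\tilde S_t+\frac1{\kappa n_{t+1}}\sum_i(\tilde x^{(i)}_{t+1}-\tilde M_t)(\tilde x^{(i)}_{t+1}-\tilde M_t)^\top\Big\}.
\]
For $W\succeq0$ we have $\det(I+W)\ge1+\operatorname{tr}W$. So $\log\det(n_t\tilde S_t)$ increases at step $t$ by at least $\log(1+p_tK/n_N)\ge p_tK/(2n_N)$. Its total increase is at most $d\log\{8R^2e^b(N+1)\}\le Cd\ell$. Hence $\sum_tp_t\le Cn_Nd\ell/K$.

The exceptional events in (ii) and (iii) have total probability at most $(2D+5)e^{-\Delta/2}\le\delta$.
\end{proof}

\subsection{Verification of the Two Inequalities}

The next lemma is a form of the standard overlap argument; compare Andrieu {\it et al.}\ (2024).

\begin{lemma}\label{lem:overlap}
If $a_S(x),a_S(x')\ge\alpha$ and $|x-x'|_S\le\sigma\alpha$, then
\[
\{g(x)-g(x')\}^2\min\{\pi(x),\pi(x')\}\le\frac4\alpha\{\Psi(x)+\Psi(x')\}.
\]
\end{lemma}

\begin{proof}
Say $\pi(x')\le\pi(x)$. The two proposal laws are within $\alpha/2$ in total variation. So the function
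\[
k(y)=\min\{q_S(x,y),q_S(x',y)\}\min\{\pi(x'),\pi(y)\}
\]
has integral at least $\pi(x')\alpha/2$. Integrate $\{g(x)-g(x')\}^2\le2\{g(x)-g(y)\}^2+2\{g(x')-g(y)\}^2$ against $k$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $\pi$ have Poincar\'e constant $C_P$, and let $\Omega=B(0,R)$. Suppose that $|\nabla U|\le G$ and $a_S\ge\alpha$ on $B(0,R+1)$, where $G\ge1$. Put
\[
\tau=C\,C_P\,d\,G^2K(1+\sigma^{-2})\alpha^{-3},
\]
with $C$ a large absolute constant. Then \eqref{eq:mix} holds if $\lambda_{\min}(S)\ge1/(9KG^2)$, and \eqref{eq:esc} holds otherwise.
\end{lemma}

\begin{proof}
Let $g$ vanish off $\Omega$. We first show that if $|z|\le1/G$ and $|z|_S^2\le9K$, then
\begin{equation}\label{eq:shift}
\int\{g(x+z)-g(x)\}^2\pi(x)\,dx\le CK(1+\sigma^{-2})\alpha^{-3}\cE_S(g).
\end{equation}
Divide the segment $[x,x+z]$ into $m=\lceil3\sqrt K/(\sigma\alpha)\rceil$ equal steps. Only segments that meet $\Omega$ contribute. Such a segment lies in $B(0,R+1)$, and $\pi$ varies along it by a factor of at most $e$. Apply the Cauchy--Schwarz inequality, use Lemma \ref{lem:overlap} on each step, and integrate in $x$. This bounds the left side of \eqref{eq:shift} by $16e\,m^2\cE_S(g)/\alpha$, as required.

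Suppose that $\lambda=\lambda_{\min}(S)<1/(9KG^2)$. Let $v$ be a corresponding unit eigenvector and put $z=3\sqrt{K\lambda}\,v$. Then \eqref{eq:shift} applies, and $u_\theta(x)\le K$ implies $u_\theta(x+z)>K$. Hence
\[
\int_{u_\theta\le K}g^2\pi\le2\int\{g(x+z)-g(x)\}^2\pi(x)\,dx+2e\int_{u_\theta>K}g^2\pi .
\]
Since $1+2e<8$, this gives \eqref{eq:esc}.

Suppose instead that $\lambda\ge1/(9KG^2)$. Then \eqref{eq:shift} applies to every $|z|\le1/G$. Let $\rho$ be a product of smooth one-dimensional densities, each supported on $[-1/(G\sqrt d),1/(G\sqrt d)]$ and each with Fisher information at most $CdG^2$. Put
\[
g_1(x)=\int g(x+z)\rho(z)\,dz,\qquad w(x)=\int\{g(x+z)-g(x)\}^2\rho(z)\,dz.
\]
The Cauchy--Schwarz inequality gives $(g-g_1)^2\le w$ and $|\nabla g_1|^2\le CdG^2w$. Therefore
\[
\Var_\pi g\le2\|g-g_1\|^2+2C_P\int|\nabla g_1|^2\pi\le C\,C_PdG^2\int w\,\pi ,
\]
and \eqref{eq:shift} yields \eqref{eq:mix}.
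\end{proof}

For log-concave targets we take $U$ lower semicontinuous and use two known facts. First, the one-dimensional marginals of a standardized log-concave density are bounded by $1$ (Lov\'asz and Vempala, 2007). Second, there is an absolute constant $C_2\ge4$ such that, if $m$ is a log-concave probability measure and $E$ is a symmetric convex set with $m(E)\le1/2$, then $m(E/C_2)\le m(E)/4$ (Lata{\l}a, 1999).

\begin{lemma}\label{lem:lc}
Let $\pi$ be log-concave. Let $\Omega=\{U\le\inf U+h\}\subset B(0,R)$, with $h\ge2$ and $\pi(\Omega)\ge1/2$. Let $\theta\in\Theta$, and suppose that $\Omega\cap\{u_\theta\le1\}$ contains a $|\cdot|_S$-ball of radius $r$. Put $c_1=(8C_2)^{-2}$ and $\tau=(hRK)^C$, where $C$ is large and depends only on $d,\sigma,r$. Then \eqref{eq:mix} holds if $\lambda_{\min}(S)\ge c_1/K$, and \eqref{eq:esc} holds otherwise.
\end{lemma}

\begin{proof}
For $K'\ge1$, consider the convex set $F=\Omega\cap\{u_\theta\le K'\}$. We first prove a Poincar\'e inequality on $F$.

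Let $x\in F$ and let $p$ range over the given ball. The points $y=x+(p-x)/(h\sqrt{K'})$ satisfy $U(y)\le U(x)+1$ and $|y-x|_S\le1$. They fill a $|\cdot|_S$-ball of radius $r/(h\sqrt{K'})$. Hence
\begin{equation}\label{eq:cone}
a_S(x)\ge\alpha:=c(h\sqrt{K'})^{-d}\qquad(x\in F).
\end{equation}
For $x,y\in F$, put $z_k=x+k(y-x)/m$ with $m=\lceil2\sqrt{K'}/(\sigma\alpha)\rceil$. By log-concavity, $\pi(z_k)\ge\min\{\pi(x),\pi(y)\}$. Lemma \ref{lem:overlap} then gives
\[
\{g(x)-g(y)\}^2\pi(x)\pi(y)\le\frac{8m}\alpha\,\sup_F\pi\,\sum_{k=0}^m\Psi(z_k).
\]
Shrinking $F$ by the factor $1/h$ towards a maximizer of $\pi$ on $F$ shows that $\sup_F\pi\le e\,h^d\pi(F)/\vol(F)$. One of $x,y$ has coefficient at least $1/2$ in $z_k$, so
\[
\iint_{F\times F}\Psi(z_k)\,dx\,dy\le2^{d+1}\vol(F)\,\cE_S(g).
\]
Integrating over $F\times F$, and writing $g_F$ for the conditional mean of $g$ on $F$, we get
\begin{equation}\label{eq:local}
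\int_F(g-g_F)^2\pi\le(hK')^C\cE_S(g).
\end{equation}

If $\lambda_{\min}(S)\ge c_1/K$, take $K'=25R^4K/c_1$. Then $F=\Omega$, and \eqref{eq:local} is \eqref{eq:mix}.

Otherwise take $K'=C_2^2K$. The set $F$ lies in a slab of half-width $C_2\sqrt{c_1}=1/8$, so $\pi_\Omega(F)\le1/2$. By Lata{\l}a's inequality, centred at $M$, the set $F_0=\Omega\cap\{u_\theta\le K\}$ has $\pi(F_0)\le\pi(F)/4$. Hence $\|g1_{F_0}\|\le\|(g-g_F)1_F\|+\|g\|/2$. For $g$ vanishing off $\Omega$, it follows that
\[
\|g\|\le2\|(g-g_F)1_F\|+2\|g1_{\{u_\theta>K\}}\| .
\]
Squaring and using \eqref{eq:local} gives \eqref{eq:esc}.
\end{proof}

The geometric hypothesis of Lemma \ref{lem:lc} is automatic for an empirical covariance.

\begin{lemma}\label{lem:ball}
Let $\Omega$ be closed and convex. Suppose that a probability measure on $\Omega$ has mean $M$ and covariance between $S/\beta$ and $\beta S$, where $\beta\ge1$. Then $\Omega\cap\{u_\theta\le1\}$ contains a $|\cdot|_S$-ball whose radius is positive and depends only on $d$ and $\beta$.
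\end{lemma}

\begin{proof}
Change coordinates so that $M=0$ and $S=I$, and let $Y$ have the given law. Since $0\in\Omega$, the point $Y^*=Y/\max(1,|Y|)$ lies in $E=\Omega\cap\{|y|\le1\}$. For a unit vector $v$,
\[
\beta^{-1}\le E\big[\langle v,Y^*\rangle^2\max(1,|Y|^2)\big]\le(1+\beta d)\sup_{y\in E}\langle v,y\rangle^2 .
\]
So the convex set $E$ has width at least $w=\{\beta(1+\beta d)\}^{-1/2}$ in every direction. By John's theorem it contains a ball of radius $w/(2d)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:poly}, \ref{thm:as} and \ref{thm:clt}}

A Poincar\'e inequality implies exponential concentration (Gromov and Milman, 1983). In standardized coordinates, with absolute constants $C$ and $c$,
\begin{equation}\label{eq:tail}
\pi(|x|\ge\sqrt d+s)\le C\exp(-cs/\sqrt{C_P}),\qquad s\ge0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:poly}}

All exponents $O(1)$ in this proof are absolute. Let $X\sim\pi$. Since $E\nabla U(X)=0$, we have $|\nabla U(x)|\le L(\sqrt d+|x|)$. We also have
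\begin{equation}\label{eq:quad}
U(x+z)\le U(x)+\nabla U(x)^\top z+L|z|^2/2 .
\end{equation}
Integrating $e^{-U(x+z)}$ in $z$ gives $U(x)\ge-(d/2)\log L$. Expanding about $X$, and using the entropy bound $EU(X)\le Cd$, gives $U(x)\le CL(d+|x|^2)$. So we may take $b\le\Lambda^{O(1)}$.

By \eqref{eq:quad} and the symmetry of the increment $z\sim N(0,\sigma^2S)$, as in Andrieu {\it et al.}\ (2024),
\begin{equation}\label{eq:acc}
a_S(x)\ge\tfrac12Ee^{-L|z|^2/2}=\tfrac12\det(I+L\sigma^2S)^{-1/2}\qquad\text{for all }x.
\end{equation}
Put $S^+=Q_0+2I$, so that $S^+\preceq3I+M_0M_0^\top$. If $S\preceq2S^+$, the determinant in \eqref{eq:acc} is at most $e^{6Ld\sigma^2}(1+2L\sigma^2|M_0|^2)$. Hence $a_S\ge\alpha:=\Lambda^{-O(1)}$ for such $S$.

Fix $N$ and put $Z=\Lambda\log(eN/\delta)$. We use Lemma \ref{lem:red} with $\delta/(6N^2)$ in place of $\delta$. The quantity $\Delta$ depends only logarithmically on $R$. So, by \eqref{eq:tail}, there is $R\le Z^{O(1)}$ for which $\Omega=B(0,R)$ satisfies \eqref{eq:Omega}. Then $\Delta,\ell,G\le Z^{O(1)}$.

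Take $K=n_N^{1/3}$. Lemma \ref{lem:smooth} splits the set $\{\theta\in\Theta:S(\theta)\preceq2S^+\}$ into $\Tm$ and $\Te$, with $\tau\le Z^{O(1)}K$. Suppose that
\begin{equation}\label{eq:hyp}
S_t\preceq S^+\quad\text{for all }t<N .
\end{equation}
On the event of Lemma \ref{lem:red}, every $\tilde\theta_t$ with $t<N$ then lies in $\Tm\cup\Te$. Part (iii) of that lemma gives $N_0\le Z^{O(1)}n_N^{2/3}$.

Apply part (ii) to $\phi$ and to the $D$ coordinates of $T/(2R^2)$. Replacing $\pi_\Omega$ by $\pi$ changes their means by at most $Z^{O(1)}/N$. This follows from \eqref{eq:Omega}, the Cauchy--Schwarz inequality and $E|X|^4\le d^2+4dC_P$. We obtain, for an absolute constant $C_3\ge1$,
\begin{equation}\label{eq:dev}
\Big|\sum_{t=1}^N\{\bar T(\bx_t)-\theta_*\}\Big|+N|\hat\phi_N-\pi(\phi)|\le Z^{C_3}n_N^{2/3}.
\end{equation}

Statements \eqref{eq:hyp} and \eqref{eq:dev} concern only the original run. We have shown that the probability that \eqref{eq:hyp} holds and \eqref{eq:dev} fails is at most $\delta/(2N^2)$. Hence, with probability at least $1-\delta$, \eqref{eq:hyp} implies \eqref{eq:dev} for every $N$. We work on this event.

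Since $Z\le\Lambda\log(e/\delta)(1+\log n_N)$ and $n_N\ge t_0$, the assumed lower bound on $t_0$ gives $Z^{C_3}\le n_N^{1/6}$ for all $N$, provided $C$ is large. Then \eqref{eq:closed} and \eqref{eq:dev} imply
\[
S_N\preceq Q_N\preceq(t_0/n_N)Q_0+(N/n_N)I+n_N^{-1/6}I\preceq S^+ .
\]
As $S_0\preceq S^+$, induction shows that \eqref{eq:hyp} and \eqref{eq:dev} hold for every $N$. Consequently
\[
|\theta_N-\theta_*|\le(t_0/n_N)|\theta_0-\theta_*|+n_N^{-1/6},\qquad
|\hat\phi_N-\pi(\phi)|\le n_N^{5/6}/N .
\]
Since $|\theta_0-\theta_*|\le\Lambda^{O(1)}$, this proves \eqref{eq:goal} for $N\ge t_0(\Lambda/\varepsilon)^C$.

For arbitrary $t_0$, note that every $\theta\in\Theta$ has $S\preceq4R^2I$. So \eqref{eq:acc} gives $\alpha\ge Z^{-O(d)}$ on all of $\Theta$, and \eqref{eq:hyp} is not needed. Then \eqref{eq:dev} holds for every $N$ with $C_3d$ in place of $C_3$. The last assertion of the theorem follows from $(1+\log n)^{k}\le(6k)^kn^{1/6}$ with $k=C_3d$, together with $d\le\Lambda$. \qed

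\subsection{Proof of Theorem \ref{thm:as}}

Constants may now depend on the target, on $\phi$ and on all inputs of the algorithm, but not on $N$ or $K$. Take $N$ large and $\delta=N^{-2}$. In both cases below $R\le C\log N$, and so $\Delta\le C\log N$.

Under $(B_2)$, take $\Omega=B(0,R)$ with $R=C\log N$, which satisfies \eqref{eq:Omega} by \eqref{eq:tail}. Let $G\le(\log N)^C$ bound $|\nabla U|$ on $B(0,R+2)$, with $G\ge1$. For $\theta\in\Theta$, the proposed increment has length at most $1/G$ with probability at least $c(GR)^{-d}$. Hence $a_S\ge(\log N)^{-C}$ on $B(0,R+1)$, and Lemma \ref{l\string em:smooth} applies to every $\theta\in\Theta$.

Under $(B_3)$, we have $U(x)\ge c|x|-C$, so $e^{-U/2}$ is integrable. Take $\Omega=\{U\le\inf U+h\}$ with $h=C\log N$. This set satisfies \eqref{eq:Omega} and lies in a ball of radius $O(\log N)$. For some fixed $r_0>0$ it contains the ball of radius $r_0$ about $\tilde M_0$.

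On the event of Lemma \ref{lem:red}, form a probability measure on $\Omega$ as follows. Give weight $t_0/n_t$ to the uniform law on that ball, and weight $1/(\kappa n_t)$ to each point $\tilde x_s^{(i)}$ with $1\le s\le t$. Its mean is $\tilde M_t$. Its covariance and $\tilde S_t$ are obtained by adding the same positive semidefinite matrix to $(t_0/n_t)r_0^2I/(d+2)$ and to $(t_0/n_t)\tilde S_0$, respectively. They are therefore comparable up to a fixed factor. By Lemma \ref{lem:ball}, every $\tilde\theta_t$ satisfies the hypothesis of Lemma \ref{lem:lc} with a fixed $r$.

In both cases, then, we can choose $\Tm$ and $\Te$ with $\tau\le(K\log N)^C$ so that the following hold on the event of Lemma \ref{lem:red}:
\begin{itemize}
\item $\tilde\theta_t\in\Tm\cup\Te$ for all $t<N$;
\item $\tilde\theta_t\in\Tm$ whenever $S_t\succeq I/2$.
\end{itemize}
A function $\phi$ of polynomial growth is bounded by $(\log N)^C$ on $\Omega$, and $|\pi_\Omega(\phi)-\pi(\phi)|\le C/N$.

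First take $K=N^{c}$, with $c>0$ so small that $\tau\le N^{1/2}$. Lemma \ref{lem:red} gives an error $O(N^{-c'})$, with $c'>0$, for the averages of the coordinates of $T$, with probability at least $1-3N^{-2}$. By the Borel--Cantelli lemma and \eqref{eq:closed}, $\theta_t\to\theta_*$ almost surely.

The number $N_*$ of times $t$ at which $S_t\succeq I/2$ fails is therefore almost surely finite. Now take $K=1$. Then $\tau\le(\log N)^C$ and $N_0\le N_*$. Lemma \ref{lem:red}(ii) gives, with probability at least $1-3N^{-2}$,
\begin{equation}\label{eq:rate}
|\hat\phi_N-\pi(\phi)|\le(\log N)^C\big(N^{-1/2}+N_*/N\big).
\end{equation}
Apply this to $\phi$ and to the coordinates of $T$, and use the Borel--Cantelli lemma again. \qed

\subsection{Proof of Theorem \ref{thm:clt}}

We keep the preceding notation and assume $\pi(\phi)=0$. For $S,S'$ near $I$, the operator $P_S-P_{S'}$ has norm at most $C\|S-S'\|$ on bounded functions. It is self-adjoint, so interpolation gives the same bound on $L^2(\pi)$. Hence the kernels $P_S$ have a common spectral gap on a small convex neighbourhood $\mathcal U$ of $I$.

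Let $S\in\mathcal U$ and $x\in\Omega$. Then $a_S(x)\ge(\log N)^{-C}$. Under $(B_2)$ this was shown above. Under $(B_3)$ it follows from the argument for \eqref{eq:cone}, applied to a fixed ball in $\Omega$. Moreover, the accepted part of $P_S(x,\cdot)$ has density at most $C/\pi(x)\le\exp\{(\log N)^C\}$ with respect to $\pi$. Decomposing at the first accepted move, we find an integer $m$ with $\log N\le m\le(\log N)^C$ such that $|P_S^m\phi(x)|\le1/N$ for all such $S$ and $x$.

Define
\[
g_S=\sum_{k<m}P_S^k\phi,\qquad w_S=P_S(g_S^2)-(P_Sg_S)^2 .
\]
In the supremum norm, $g_S$ and $w_S$ are bounded by $Cm$ and $Cm^2$. On $\mathcal U$ they are Lipschitz in $S$, with constants $Cm^2$ and $Cm^3$. The variables
\[
e_{t+1}=\overline{g_{S_t}}(\bx_{t+1})-\overline{P_{S_t}g_{S_t}}(\bx_t),\qquad t<N,
\]
are martingale differences bounded by $Cm$. By conditional independence of the chains, their conditional variances are $\overline{w_{S_t}}(\bx_t)/\kappa$.

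Almost surely, $S_t\in\mathcal U$ for all but finitely many $t$. With probability tending to one, the chains stay in $\Omega$ up to time $N$, and then $\|S_{t+1}-S_t\|\le(\log N)^C/n_{t+1}$. Since $\phi=g_S-P_Sg_S+P_S^m\phi$, summation by parts gives
\[
N\hat\phi_N=\sum_{t<N}e_{t+1}+O_P\big((\log N)^C\big).
\]

By Theorem \ref{thm:as}, replacing $w_{S_t}$ by $w_I$ changes $N^{-1}\sum_{t<N}\overline{w_{S_t}}(\bx_t)$ by $o_P(1)$. The bound \eqref{eq:rate} applies at each horizon $N$ to the bounded function $w_I/(Cm^2)$. So this average equals $\pi(w_I)+o_P(1)$. The spectral gap gives $\pi(w_I)=\|g_I\|^2-\|P_Ig_I\|^2\to v_\phi$. The central limit theorem for martingale arrays (Hall and Heyde, 1980, Corollary 3.1) completes the proof. \qed

\section*{References}

\begin{description}
\item[] Andrieu, C., Lee, A., Power, S. and Wang, A.Q. (2024). Explicit convergence bounds for Metropolis Markov chains: isoperimetry, spectral gaps and profiles. {\it Ann. Appl. Probab.}, {\bf 34}, 4022--4071.
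\item[] Bai, Y., Roberts, G.O. and Rosenthal, J.S. (2011). On the containment condition for adaptive Markov chain Monte Carlo algorithms. {\it Adv. Appl. Stat.}, {\bf 21}, 1--54.
\item[] Baxendale, P.H. (2005). Renewal theory and computable convergence rates for geometrically ergodic Markov chains. {\it Ann. Appl. Probab.}, {\bf 15}, 700--738.
\item[] Borkar, V., Chen, S., Devraj, A., Kontoyiannis, I. and Meyn, S. (2025). The ODE method for asymptotic statistics in stochastic approximation and reinforcement learning. {\it Ann. Appl. Probab.}, {\bf 35}.
\item[] Craiu, R.V., Rosenthal, J.S. and Yang, C. (2009). Learn from thy neighbor: parallel-chain and regional adaptive MCMC. {\it J. Amer. Statist. Assoc.}, {\bf 104}, 1454--1466.
\item[] Dwork, C., Feldman, V., Hardt, M., Pitassi, T., Reingold, O. and Roth, A. (2015). Generalization in adaptive data analysis and holdout reuse. {\it Advances in Neural Information Processing Systems}, {\bf 28}.
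\item[] Fort, G. (2015). Central limit theorems for stochastic approximation with controlled Markov chain dynamics. {\it ESAIM Probab. Stat.}, {\bf 19}, 60--80.
\item[] Gillman, D. (1998). A Chernoff bound for random walks on expander graphs. {\it SIAM J. Comput.}, {\bf 27}, 1203--1220.
\item[] Gromov, M. and Milman, V.D. (1983). A topological application of the isoperimetric inequality. {\it Amer. J. Math.}, {\bf 105}, 843--854.
\item[] Haario, H., Saksman, E. and Tamminen, J. (2001). An adaptive Metropolis algorithm. {\it Bernoulli}, {\bf 7}, 223--242.
\item[] Hall, P. and Heyde, C.C. (1980). {\it Martingale Limit Theory and Its Application}. New York: Academic Press.
\item[] Hofgard, J. and Lindsey, M. (2026). Efficient mass matrix estimation with Gaussian cooling. arXiv:2610.04806.
\item[] Karimi, B., Miasojedow, B., Moulines, E. and Wai, H.-T. (2019). Non-asymptotic analysis of biased stochastic approximation scheme. {\it Proc. Conference on Learning Theory}.
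\item[] Kipnis, C. and Landim, C. (1999). {\it Scaling Limits of Interacting Particle Systems}. Berlin: Springer.
\item[] Lai, T.L. and Wei, C.Z. (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. {\it Ann. Statist.}, {\bf 10}, 154--166.
\item[] Lata{\l}a, R. (1999). On the equivalence between geometric and arithmetic means for log-concave measures. In {\it Convex Geometric Analysis}, MSRI Publications {\bf 34}, 123--127.
\item[] Lezaud, P. (1998). Chernoff-type bound for finite Markov chains. {\it Ann. Appl. Probab.}, {\bf 8}, 849--867.
\item[] Liu, K., Mohanty, S., Raghavendra, P., Rajaraman, A. and Wu, D.X. (2024). Locally stationary distributions: a framework for analyzing slow-mixing Markov chains. arXiv:2405.20849.
\item[] Lov\'asz, L. and Vempala, S. (2006). Fast algorithms for logconcave functions: sampling, rounding, integration and optimization. {\it Proc. 47th IEEE FOCS}, 57--68.
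\item[] Lov\'asz, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. {\it Random Structures Algorithms}, {\bf 30}, 307--358.
\item[] Robbins, H. and Monro, S. (1951). A stochastic approximation method. {\it Ann. Math. Statist.}, {\bf 22}, 400--407.
\item[] Roberts, G.O. and Rosenthal, J.S. (2009). Examples of adaptive MCMC. {\it J. Comput. Graph. Statist.}, {\bf 18}, 349--367.
\item[] Saksman, E. and Vihola, M. (2010). On the ergodicity of the adaptive Metropolis algorithm on unbounded domains. {\it Ann. Appl. Probab.}, {\bf 20}, 2178--2203.
\item[] Song, Q., Wu, M. and Liang, F. (2013). Weak convergence rates of population versus single-chain stochastic approximation MCMC algorithms. arXiv:1310.7479.
\item[] Vihola, M. (2011). Can the adaptive Metropolis algorithm collapse without the covariance lower bound? {\it Electron. J. Probab.}, {\bf 16}, 45--75.
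\end{description}

\end{document}
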